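# Superpolynomial Lower Bounds for Equivalence of Deterministic Streaming String Transducers

Claude

*Autonomous unpublished manuscript*

## Abstract

A streaming string transducer (SST) reads its input once and assembles its output in string registers. Alur and Černý showed in 2011 that equivalence of deterministic copyless SSTs is in PSPACE. It has remained open whether the problem is tractable: the known lower bound did not even exclude membership in NL.

We show that the problem is hard for NSPACE(log² n), already for transducers with one state and binary alphabets. It is therefore not in NL. Under the Exponential Time Hypothesis it has no algorithm running in time $n^{o(\log n)}$, and so it is not in P. We also show that a shortest input distinguishing two transducers of size $n$ can have length $n^{\Omega(\log n)}$. We do not determine whether the copyless problem is PSPACE-complete.

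We then allow registers to be copied. For a bounded number of copies, with the bound written in binary, we prove that equivalence is PSPACE-complete. The same construction shows that HDT0L sequence equivalence is PSPACE-hard and that HD0L sequence equivalence is coNP-hard.

The lower bounds rest on one lemma about words. For every $d$, there are two words with $d$ erasable colours that become different when all $d$ colours are erased, and are equal in every other case. We obtain them by iterating the gadget with which Mayer, Hamza and Kunčak proved a cubic lower bound on tree test sets.

**Keywords:** streaming string transducers, equivalence, test sets, HDT0L systems

## 1 Introduction

Streaming string transducers model programs that process a list in a single pass [1, 2]. Such a program has a finite control and finitely many string registers. At each input letter, it updates the registers by concatenating their old contents and constants. The transducer is *copyless* if an update uses each old content at most once. Copyless SSTs compute the regular string functions, which are also the functions of deterministic two-way transducers.

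The basic verification question for this model is whether two transducers compute the same function. Alur and Černý gave a PSPACE algorithm [2]. For deterministic two-way transducers and for single-valued nondeterministic SSTs, equivalence is PSPACE-complete [10, 3]. In those two models, however, it is already PSPACE-hard to compare the domains. The domain of a deterministic SST is given by a deterministic finite automaton, so any hardness beyond NL has to come from the output strings.

Muscholl and Puppis record the complexity of the deterministic case as open [17]; see also their survey [18]. To our knowledge, neither a polynomial-time algorithm nor an NL algorithm had been ruled out. The gap is wider when copying is allowed. Equivalence is then the same problem as HDT0L sequence equivalence [9], which has been known to be decidable since the 1980s [7]. We know of no earlier evidence against a polynomial-time algorithm for it either.

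We show that comparing output strings is a source of hardness. An SST can run $d$ finite automata side by side in its registers, although its finite control knows none of their states. We arrange for two outputs to differ exactly when all $d$ automata accept.

The idea comes from the work of Mayer, Hamza and Kunčak on test sets for tree-to-string transducers [16]. To prove that a cubic number of tests is necessary, they exhibit two transducers that disagree only when three independent choices all take a prescribed value. Their construction uses the identity
$$a\cdot ba\cdot b=ab\cdot ab .$$
The word $ba$ is not a power of $ab$, but it becomes one when two optional letters are placed around it. We observe that when those letters are absent, what remains is the pair $ab$, $ba$, which can serve as a fresh binary alphabet. The gadget can therefore be applied to its own output, and each application adds one more choice.

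### Contributions

1. A pair of words of length $4^d$ whose inequality expresses a conjunction of $d$ independent conditions (Section 5).
2. Three lower bounds for equivalence of deterministic copyless SSTs (Section 6):
   - hardness for NSPACE(log² n), which excludes nondeterministic space $o(\log^2 n)$ unconditionally;
   - no $n^{o(\log n)}$-time algorithm, under the Exponential Time Hypothesis;
   - shortest counterexamples of length $n^{\Omega(\log n)}$.
3. PSPACE-completeness of equivalence for SSTs with bounded copying (Section 7).
4. PSPACE-hardness of equivalence for HDT0L sequences and for total deterministic top-down tree-to-string transducers, and coNP-hardness for HD0L sequences (Section 7).

The main proofs are in the body of the paper. The appendices contain a standard simulation of Turing machines and a limitation of our method.

## 2 Example Run of Our Reduction

Take the input alphabet $\{c\}$ and two automata. Automaton $A_1$ accepts the words of odd length, and $A_2$ accepts the words whose length is $2$ modulo $3$. We build two transducers that differ exactly on the words accepted by both.

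The transducers use the following two templates.
$$\begin{aligned}
U_2&=a_0b_0a_2b_2\;\;a_2b_0a_0b_2\;\;a_1b_1a_2b_2\;\;a_2b_1a_1b_2\\
V_2&=a_1b_1a_2b_2\;\;a_2b_0a_0b_2\;\;a_0b_0a_2b_2\;\;a_2b_1a_1b_2
\end{aligned}$$
We call the subscript of a letter its *colour*. Colours are not printed. A letter of colour $0$ always appears in the output. A letter of colour $i\ge1$ appears only if $A_i$ rejects the input.

To implement this rule, we give each position of colour $i\geq 1$ one register for each state of $A_i$. The letter starts in the register of the initial state and moves along the transitions of $A_i$. At the end, we print the registers of the rejecting states. No content is ever copied.

| Input | Rejecting automata | Output from $U_2$ | Output from $V_2$ |
|---|---|---|---|
| $\varepsilon$, $c^4$ | $A_1,A_2$ | $(ab)^8$ | $(ab)^8$ |
| $c$, $c^3$ | $A_2$ | $(ab)^6$ | $(ab)^6$ |
| $c^2$ | $A_1$ | $(abba)^2$ | $(abba)^2$ |
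| $c^5$ | none | $abba$ | $baab$ |

When $A_2$ rejects, both outputs are powers of $ab$, whatever $A_1$ does. When only $A_1$ rejects, both are powers of $abba$. The first disagreement is at $c^5$, the shortest word accepted by both automata.

## 3 Discussion

### 3.1 Scope of the Lower Bounds

Our copyless transducers are very restricted. They are total and have one state. Their updates write no letters, and each register holds at most one letter at any time. The difficulty lies entirely in comparing two concatenations of such registers.

Two output letters are needed, unless the Exponential Time Hypothesis fails. With a single output letter only lengths matter, and equivalence of total transducers is decidable in polynomial time even with copying [21].

### 3.2 Challenges in Obtaining Hardness

In a free group, conjunctions are easy to express: an iterated commutator is trivial as soon as one of its arguments is trivial. Strings have no inverses. Concatenating two comparisons gives the wrong connective, since a mismatch in either part normally gives a mismatch overall. We need the opposite behaviour, where one rejecting automaton repairs all mismatches, regardless of the other automata.

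Our solution multiplies the length of the templates by four for each automaton. A copyless transducer of size $n$ can therefore combine about $\log n$ automata, each holding about $\log n$ bits. This explains the bound $\log^2 n$. With copying, the templates have descriptions of polynomial size, and we reach PSPACE.

Efficiently constructible templates of polynomial length would give PSPACE-hardness in the copyless case too. By Appendix B, they would also give distinct words of length polynomial in $d$ that contain every scattered subword of length less than $d$ equally often. The shortest such words that we know of have length $\exp(O(\log^2 d))$ [8].

## 4 Notation

We write $\varepsilon$ for the empty word and $|w|$ for the length of a word $w$. A *DFA* over $\Sigma$ is a tuple $(Q,s,\delta,F)$ with initial state $s$, total transition function $\delta:Q\times\Sigma\to Q$, and accepting states $F$. We extend $\delta$ to words as usual.

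The *Exponential Time Hypothesis* (ETH) implies that satisfiability of 3-CNF formulas with $M$ clauses cannot be decided in time $2^{o(M)}$ [12]. We use it only in this form.

### 4.1 Transducers

A (deterministic, total) *SST* from $\Sigma$ to $\Gamma$ is a tuple $T=(Q,q_0,\delta,X,\nu_0,\rho,\mathrm{out})$ where:

- $Q$ is a finite set of states, $q_0\in Q$ is initial, and $\delta:Q\times\Sigma\to Q$;
- $X$ is a finite set of registers, with initial valuation $\nu_0:X\to\Gamma^*$;
- $\rho_{q,c}:X\to(X\cup\Gamma)^*$ is the update in state $q$ on letter $c$;
- $\mathrm{out}(q)\in(X\cup\Gamma)^*$ is the output expression of state $q$.

Valuations and updates are extended to morphisms that fix $\Gamma$. We write $x:=e$ for $\rho_{q,c}(x)=e$. The size $|T|$ is the number of symbols needed to list these data.

Let $q_u=\delta(q_0,u)$. The valuation after reading $u$ is defined by $\nu_\varepsilon=\nu_0$ and $\nu_{uc}=\nu_u\circ\rho_{q_u,c}$. The output on $u$ is $T(u)=\nu_u(\mathrm{out}(q_u))$. Two SSTs are *equivalent* if their outputs agree on every input. An input on which they disagree is a *counterexample*.

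We describe the effect of the remaining input by expressions over $X\cup\Gamma$:
$$E(q,\varepsilon)=\mathrm{out}(q),\qquad E(q,cv)=\rho_{q,c}\big(E(\delta(q,c),v)\big).$$
Induction on $v$ gives
$$T(uv)=\nu_u\big(E(q_u,v)\big).\tag{1}$$

An SST is *copyless* if every register occurs at most once in each $\mathrm{out}(q)$ and, for each $q$ and $c$, at most once in total in the words $\rho_{q,c}(x)$, $x\in X$. For $K\ge1$, it is *$K$-bounded* if every register occurs at most $K$ times in each $E(q,v)$. Copyless SSTs are $1$-bounded.

**Remark.** In [1, 2], registers start empty. One extra initial state removes an initial valuation: its updates and its output are those of $q_0$, with $\nu_0$ substituted in. Under that convention, our lower bounds hold with two states.

### 4.2 HDT0L Systems

An *HDT0L system* consists of morphisms $h_c:Y^*\to Y^*$ for $c\in\Sigma$, a morphism $f:Y^*\to\Gamma^*$, and an axiom $z\in Y^*$. It maps $c_1\cdots c_r$ to $f(h_{c_1}(\cdots h_{c_r}(z)\cdots))$. It is an *HD0L system* if $|\Sigma|=1$. *Sequence equivalence* asks whether two systems define the same map.

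A one-state SST is an HDT0L system. Take $Y=X\cup\Gamma$, let the $h_c$ be the updates, let $f=\nu_0$, and let $z$ be the output expression.

## 5 Conjunctions as Word Inequalities

Let $\Delta_d=\{a_i,b_i\mid 0\le i\le d\}$. The letters $a_i$ and $b_i$ have colour $i$, and their *underlying letters* are $\overline{a_i}=a$ and $\overline{b_i}=b$. For a set $S$ of positive integers, define the morphism $\pi_S$ into $\{a,b\}^*$ by
$$\pi_S(z)=\begin{cases}\overline z&\text{if the colour of $z$ is in }S\cup\{0\},\\ \varepsilon&\text{otherwise.}\end{cases}$$

For $d\ge1$, define the morphism $\sigma_d:\Delta_{d-1}^*\to\Delta_d^*$ by
$$\sigma_d(a_i)=a_i\,b_i\,a_d\,b_d,\qquad \sigma_d(b_i)=a_d\,b_i\,a_i\,b_d\qquad(0\le i<d).$$
The *templates* are
$$U_0=a_0,\qquad V_0=b_0,\qquad U_d=\sigma_d(U_{d-1}),\qquad V_d=\sigma_d(V_{d-1}).$$
Both $U_d$ and $V_d$ have length $4^d$.

**Example 1.** Let $1\le i<d$. Depending on which of the colours $i$ and $d$ belong to $S$, the word $\pi_S(\sigma_d(b_i))$ is $\varepsilon$, $ab$, $ba$ or $abab$. Only $ba$ is not a power of $ab$. Up to renaming, these are the four words in the lower bound of [16].

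**Lemma 2.** *For every $d\ge0$ and every $S\subseteq\{1,\dots,d\}$,*
$$\pi_S(U_d)\ne\pi_S(V_d)\iff S=\emptyset .$$

*Proof.* We first note that $U_d$ and $V_d$ have the same number of letters of each colour. This holds for $d=0$. It is preserved by $\sigma_d$, which replaces every letter of colour $i$ by two letters of colour $i$ and two of colour $d$.

We now use induction on $d$. For $d=0$ we have $S=\emptyset$, and the two words are $a$ and $b$. For $d\ge1$ there are two cases.

- **Case $d\in S$.** Let $i<d$. If $i\in S\cup\{0\}$, then
$$\pi_S(\sigma_d(a_i))=ab\cdot ab,\qquad \pi_S(\sigma_d(b_i))=a\cdot ba\cdot b .$$
Otherwise, both images are $ab$. Hence $\pi_S(U_d)$ and $\pi_S(V_d)$ are powers of $ab$. They have the same length by the first paragraph, so they are equal. This is the required conclusion, since $S\neq\emptyset$.

- **Case $d\notin S$.** Let $\mu$ be the Thue–Morse morphism, given by $\mu(a)=ab$ and $\mu(b)=ba$. For every $z\in\Delta_{d-1}$ we have
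$$\pi_S(\sigma_d(z))=\mu(\pi_S(z)).$$
Indeed, both sides are $\mu(\overline z)$ if the colour of $z$ is in $S\cup\{0\}$, and both are empty otherwise. Thus $\pi_S(U_d)=\mu(\pi_S(U_{d-1}))$ and $\pi_S(V_d)=\mu(\pi_S(V_{d-1}))$. The morphism $\mu$ is injective, so the claim follows from the induction hypothesis. ∎

## 6 Equivalence of Copyless SSTs

### 6.1 From Automata to Transducers

Let $A_i=(Q_i,s_i,\delta_i,F_i)$, for $1\le i\le d$, be DFAs over $\Sigma$. For $w\in\Sigma^*$, let
$$S(w)=\{\,i\mid A_i\text{ rejects }w\,\}.$$

> **Algorithm 1.** Building two copyless SSTs.
>
> **Input:** DFAs $A_1,\dots,A_d$ over $\Sigma$.
>
> **Output:** One-state SSTs $T_U$ and $T_V$ from $\Sigma$ to $\{a,b\}$.
>
> Build $T_U$ from the template $U_d$, and $T_V$ from $V_d$, as follows. Write the template as $z_1\cdots z_{4^d}$.
>
> 1. For each position $t$ whose letter has colour $i\ge1$, create a register $x_{t,q}$ for every $q\in Q_i$. Initialize $x_{t,s_i}$ to $\overline{z_t}$ and the others to $\varepsilon$.
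> 2. On input letter $c$, update these registers by
> $$x_{t,q}:=\prod_{p\,:\,\delta_i(p,c)=q}x_{t,p}.$$
> 3. Output $R_1\cdots R_{4^d}$. Here $R_t=\overline{z_t}$ if $z_t$ has colour $0$, and $R_t=\prod_{q\in Q_i\setminus F_i}x_{t,q}$ if $z_t$ has colour $i\ge1$.
>
> Products follow a fixed order on states. An empty product is $\varepsilon$.

**Theorem 3 (Correctness and cost of Algorithm 1).** *Suppose that each $A_i$ has at most $m$ states. The SSTs $T_U$ and $T_V$ are copyless and have size $O(|\Sigma|\,4^d m)$. For every $w\in\Sigma^*$,*
$$T_U(w)\ne T_V(w)\iff\text{all of $A_1,\dots,A_d$ accept $w$}.$$
*They can be constructed in work space $O(d+\log(|\Sigma|m))$, and in time polynomial in $|\Sigma|\,4^d m$.*

*Proof.* Since $A_i$ is deterministic, the register $x_{t,p}$ occurs exactly once in the update on $c$, namely in the expression for $x_{t,\delta_i(p,c)}$. It occurs at most once in the output. So the transducers are copyless. Each has at most $4^dm$ registers, which gives the size bound.

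Fix a position $t$ of colour $i\ge1$. By induction on $w$, after reading $w$ the register $x_{t,\delta_i(s_i,w)}$ contains $\overline{z_t}$, and all other registers $x_{t,q}$ are empty. Hence $R_t$ evaluates to $\overline{z_t}$ if $A_i$ rejects $w$, and to $\varepsilon$ otherwise. Positions of colour $0$ are always printed. Therefore
$$T_U(w)=\pi_{S(w)}(U_d),\qquad T_V(w)=\pi_{S(w)}(V_d).$$
By Lemma 2, these words differ exactly when $S(w)=\emptyset$.

The construction need not store the templates. To find $z_t$, write $t-1$ with $d$ digits $e_1,\dots,e_d$ in base $4$, most significant first. Start from $a_0$ for $U_d$, or from $b_0$ for $V_d$. For $j=1,\dots,d$, replace the current letter $z$ by letter number $e_j+1$ of $\sigma_j(z)$. Apart from this, the algorithm uses a constant number of counters over positions, states and input letters. ∎

### 6.2 Lower Bound on Space

We use the following bounded form of Kozen's theorem [14], due to Lange and Rossmanith [15].

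**Lemma 4.** *Let $L\in\mathrm{NSPACE}(\log^2 n)$. From a word $x$ of length $n$, one can compute in logarithmic space $O(\log n)$ DFAs over $\{0,1\}$, each with $n^{O(1)}$ states, that accept a common word if and only if $x\in L$.*

*Proof.* (Sketch) The common word lists the transitions of an accepting run. Each automaton checks one block of $O(\log n)$ cells of the work tape. The full proof is in Appendix A. ∎

**Theorem 5.** *Equivalence of copyless SSTs is hard for $\mathrm{NSPACE}(\log^2 n)$ under logarithmic-space many-one reductions, even for one-state transducers with binary input and output alphabets. It is not accepted by any nondeterministic machine in space $o(\log^2 n)$. In particular, it is not in NL.*

*Proof.* Let $L\in\mathrm{NSPACE}(\log^2 n)$. The complement of $L$ is in the same class [11, 24]. Apply Lemma 4 to that complement, and apply Algorithm 1 to the resulting automata. Since $d=O(\log n)$ and $m=n^{O(1)}$, both steps run in space $O(\log n)$, and so does their composition. By Theorem 3, the two transducers are equivalent exactly when $x\in L$.

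By the nondeterministic space hierarchy theorem, which follows from [11, 24], some $L\in\mathrm{NSPACE}(\log^2 n)$ is not accepted in nondeterministic space $o(\log^2 n)$. The reduction has output of polynomial length. Composing it with a machine for equivalence that uses space $o(\log^2 n)$ would therefore accept $L$ in space $o(\log^2 n)$, a contradiction. ∎

### 6.3 Lower Bound on Time

By Theorem 5, a polynomial-time algorithm for equivalence would put all of $\mathrm{NSPACE}(\log^2 n)$ in P. Under ETH we obtain a quantitative bound.

**Theorem 6.** *Assuming ETH, equivalence of copyless SSTs of total size $n$ cannot be decided in time $n^{o(\log n)}$. This holds even for one-state transducers with binary input and output alphabets.*

*Proof.* Let $\varphi$ be a 3-CNF formula with $M$ clauses and $N\le3M$ variables, and let $d=\lceil\sqrt M\rceil$. Split the clauses into $d$ groups of at most $d$ clauses each.

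Automaton $A_i$ reads an assignment as a word in $\{0,1\}^N$. It stores the number of bits read and the set of clauses of group $i$ satisfied so far. It accepts if it has read exactly $N$ bits and all these clauses are satisfied. Including a sink for longer words, it has at most $(N+1)2^d+1$ states. The automata accept a common word exactly when $\varphi$ is satisfiable.

In time $2^{O(\sqrt M)}$, Algorithm 1 produces transducers of total size $n\le2^{O(\sqrt M)}$ that are equivalent exactly when $\varphi$ is unsatisfiable. An algorithm with running time $n^{o(\log n)}=2^{o(\log^2 n)}$ would then decide satisfiability in time $2^{o(M)}$. ∎

### 6.4 Lower Bound on Counterexamples

**Theorem 7.** *For every $d\ge1$, there are two inequivalent one-state copyless SSTs of size $O(16^d)$, with a unary input alphabet, that agree on all inputs of length less than $2^{d^2}$.*

*Proof.* For $1\le i\le d$, Bertrand's postulate gives a prime $p_i$ with $2^{d+i-1}<p_i\le2^{d+i}$. These primes are distinct and at most $4^d$. Let $A_i$ be the DFA with $p_i$ states that accepts $c^t$ exactly when $t\equiv-1\pmod{p_i}$. The shortest word accepted by all of them has length $p_1\cdots p_d-1\ge2^{d^2}$. Apply Theorem 3 with $m=4^d$. ∎

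## 7 Equivalence of SSTs with Copying

### 7.1 Evaluating the Templates in Registers

With copying, a transducer does not need registers for every position of a template. It can apply one morphism $\sigma_j$ at each step.

> **Algorithm 2.** Building two SSTs with bounded copying.
>
> **Input:** DFAs $A_1,\dots,A_d$ over $\Sigma$.
>
> **Output:** One-state SSTs $C_U$ and $C_V$, which differ only in their output expressions.
>
> 1. For each $z\in\Delta_d$ of colour $i\ge1$ and each $q\in Q_i$, create a register $x_{z,q}$. Initialize $x_{z,s_i}$ to $\overline z$ and the others to $\varepsilon$. Put $R_z=\prod_{q\in Q_i\setminus F_i}x_{z,q}$. For $z$ of colour $0$, put $R_z=\overline z$.
> 2. For $0\le j\le d$ and $z\in\Delta_j$, create an initially empty register $y_{j,z}$.
> 3. On input letter $c$, perform the simultaneous updates
> $$x_{z,q}:=\prod_{p\,:\,\delta_i(p,c)=q}x_{z,p},\qquad y_{d,z}:=R_z,\qquad y_{j-1,z}:=y_{j,z_1}\,y_{j,z_2}\,y_{j,z_3}\,y_{j,z_4}.$$
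> In the last update, $1\le j\le d$, $z\in\Delta_{j-1}$ and $\sigma_j(z)=z_1z_2z_3z_4$.
> 4. Let $C_U$ output $y_{0,a_0}$, and let $C_V$ output $y_{0,b_0}$.

**Theorem 8 (Correctness and running time of Algorithm 2).** *Algorithm 2 runs in polynomial time. The SSTs $C_U$ and $C_V$ are $4^d$-bounded. They are equivalent if and only if $A_1,\dots,A_d$ accept no common word.*

*Proof.* There are $2\sum_i|Q_i|+O(d^2)$ registers, and the updates can be written down in polynomial time.

Write $E(v)$ for the expression of Section 4.1 at the only state of $C_U$. By induction on $|v|$, it has the following form.

- If $|v|=j\le d$, then $E(v)$ is $U_j$ with each letter $z$ replaced by $y_{j,z}$.
- If $|v|=d+1$, then $E(v)$ is $U_d$ with each letter $z$ replaced by $R_z$.
- If $|v|>d+1$, then $E(v)$ is $U_d$ with each letter replaced by a constant or by a product of pairwise distinct $x$-registers. This is because the updates of the $x$-registers use only $x$-registers, each of them once.

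The same holds for $C_V$, with $V_j$ in place of $U_j$. In all cases a register occurs at most $4^d$ times.

On inputs of length at most $d$, both transducers output $\varepsilon$, since the $y$-registers start empty. Every other input has the form $uv$ with $|v|=d+1$. As in the proof of Theorem 3, we have $\nu_u(R_z)=\pi_{S(u)}(z)$. Equation (1) gives
$$C_U(uv)=\pi_{S(u)}(U_d),\qquad C_V(uv)=\pi_{S(u)}(V_d).$$
By Lemma 2, these words differ exactly when all the automata accept $u$. ∎

**Corollary 9.** *The following problems are PSPACE-hard, even with a binary output alphabet:*

1. *equivalence of SSTs with unrestricted copying;*
2. *HDT0L sequence equivalence;*
3. *equivalence of total deterministic top-down tree-to-string transducers, even on monadic input trees.*

*Moreover, HD0L sequence equivalence is coNP-hard.*

*Proof.* Deciding whether given DFAs accept a common word is PSPACE-complete [14], and PSPACE is closed under complement. Theorem 8 gives item 1. Item 2 follows because $C_U$ and $C_V$ have one state.

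For item 3, represent $c_1\cdots c_r$ by the tree $c_r(\cdots c_1(\bot)\cdots)$, and turn the registers into states. The rule for state $x$ at $c(t)$ is the update of $x$ on $c$, with each register $y$ replaced by the call $y(t)$. The rule for $x$ at $\bot$ prints $\nu_0(x)$. In state $x$, the transducer then prints the value of register $x$ after $c_1\cdots c_r$. We take $y_{0,a_0}$ and $y_{0,b_0}$ as the two initial states.

Over a unary alphabet, deciding whether given DFAs accept a common word is NP-hard, by the encoding of [23]. Read $c^t$ as the assignment in which variable $j$ is true exactly when the $j$-th prime divides $t$. A clause of a 3-CNF formula is then checked by counting modulo a product of at most three primes, using polynomially many states. On unary automata, Algorithm 2 produces two HD0L systems. ∎

### 7.2 A Matching Upper Bound

We first bound the length of a shortest counterexample. The proof is the usual dimension argument for weighted automata, applied to a numerical encoding of the registers.

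**Lemma 10.** *Let $T$ and $T'$ be inequivalent $K$-bounded SSTs with state sets $Q$ and $Q'$, and with $k$ registers in total. They have a counterexample of length less than $|Q|\,|Q'|\,D$, where $D=(k+1)(K+1)^k$.*

*Proof.* Identify $\Gamma$ with $\{1,\dots,B-1\}$, and set
$$\mathrm{val}(\gamma_1\cdots\gamma_r)=\sum_{t=1}^r\gamma_tB^{t-1}.$$
This map is injective because no digit is zero. It satisfies
$$\mathrm{val}(zz')=\mathrm{val}(z)+B^{|z|}\,\mathrm{val}(z').\tag{2}$$

Let $X$ be the disjoint union of the two register sets. To a valuation $\nu:X\to\Gamma^*$ we associate a vector $\alpha(\nu)\in\mathbb Q^D$. For $e\in\{0,\dots,K\}^X$ and $x\in X$, its coordinates are
$$\alpha(\nu)_{e,\bot}=B^{\sum_{y\in X}e(y)\,|\nu(y)|},\qquad \alpha(\nu)_{e,x}=\alpha(\nu)_{e,\bot}\cdot\mathrm{val}(\nu(x)).$$

Let $E=E_1\cdots E_r$ be a word over $X\cup\Gamma$ in which each register occurs at most $K$ times. We claim that $\mathrm{val}(\nu(E))$ is a linear function of $\alpha(\nu)$, with coefficients that depend only on $E$. By (2),
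$$\mathrm{val}(\nu(E))=\sum_{t=1}^r B^{|\nu(E_1\cdots E_{t-1})|}\,\mathrm{val}(\nu(E_t)).$$
Fix $t$. Let $e$ count the occurrences of each register in $E_1\cdots E_{t-1}$, and let $g$ be the number of letters of $\Gamma$ in that prefix. Term $t$ equals $B^g\,\alpha(\nu)_{e,E_t}$ if $E_t\in X$, and $B^gE_t\,\alpha(\nu)_{e,\bot}$ if $E_t\in\Gamma$. This proves the claim.

Let $w$ be a shortest counterexample, and suppose that $|w|\ge|Q|\,|Q'|\,D$. For $0\le j\le|w|$, write $w=u_jv_j$ with $|u_j|=j$. Let $\nu^j$ be the joint valuation of both transducers after $u_j$. By the pigeonhole principle, there is a set $J$ of $D+1$ indices at which the transducers are in the same pair of states $(q,q')$.

By (1) and the claim, for each $j\in J$ there is a linear form $\lambda_j$ such that
$$\lambda_j(\alpha(\nu^i))=\mathrm{val}(T(u_iv_j))-\mathrm{val}(T'(u_iv_j))\qquad\text{for all }i\in J.$$
This value is nonzero for $i=j$. It is zero for $i<j$, because $u_iv_j$ is then shorter than $w$. Hence no vector $\alpha(\nu^j)$ lies in the span of the vectors $\alpha(\nu^i)$ with $i\in J$ and $i<j$. We have found $D+1$ linearly independent vectors in $\mathbb Q^D$, a contradiction. ∎

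**Theorem 11.** *Given an integer $K$ in binary and two SSTs promised to be $K$-bounded, deciding their equivalence is PSPACE-complete.*

*Proof.* Hardness follows from Theorem 8 and [14], since $4^d$ has $2d+1$ bits.

For membership, let $n$ be the length of the instance, and suppose that the transducers are inequivalent. By Lemma 10, they have a counterexample of length $N\le2^{n^{O(1)}}$.

Every output letter originates in the initial valuation, in one of the $N$ updates, or in the output expression. Each of these writes at most $n$ letters. By (1) and $K$-boundedness, each written letter appears at most $K$ times in the output. Both outputs therefore have length at most $\ell=(N+2)Kn$.

Their values under $\mathrm{val}$ differ by a nonzero integer of absolute value less than $B^\ell$. This integer has at most $\ell\log_2B$ distinct prime divisors. The $r$-th prime is $O(r^2)$, so some prime with $n^{O(1)}$ bits does not divide it.

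A nondeterministic algorithm for inequivalence guesses a modulus $p$ with that many bits, and then guesses an input one letter at a time. It stores the two current states and, for each register $x$, the pair
$$\big(\mathrm{val}(\nu(x))\bmod p,\;\; B^{|\nu(x)|}\bmod p\big).$$
Equation (2) lets it update these pairs and compute the values of both outputs modulo $p$. It accepts when the two residues differ.

Acceptance always implies inequivalence. Conversely, we have shown that inequivalent transducers admit an accepting computation. The algorithm uses polynomial space, so equivalence is in PSPACE by Savitch's theorem. ∎

## 8 Related Work

### 8.1 Equivalence of Transducers

SSTs and the PSPACE algorithm for the copyless case are due to Alur and Černý [1, 2]. Bounded copying was studied by Alur, Filiot and Trivedi [4]. Theorem 11 extends the PSPACE upper bound to exponentially many copies and shows that it is then optimal. Unlike the PSPACE-hardness of two-way and nondeterministic models [10, 3], our lower bounds hold for total transducers with trivial finite control.

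Filiot and Reynier proved that SST equivalence with unrestricted copying and HDT0L sequence equivalence reduce to each other [9]. Benedikt, Duff, Sharad and Worrell obtained an Ackermannian upper bound through polynomial automata [5]. Their matching lower bound is for polynomial automata over numbers, and is not known to transfer to strings. For D0L systems, which have no final morphism, Ruohonen gave a polynomial-time algorithm for every fixed alphabet [20]. Our coNP-hardness result uses both a final morphism and a growing alphabet.

For tree-to-string transducers, equivalence is decidable in polynomial time in the sequential case [22] and in the linear case [6]. Seidl, Maneth and Kemper proved decidability in general, and gave a polynomial-time algorithm for total transducers with unary output [21]. By Corollary 9, the latter result does not extend to binary output unless P = PSPACE. The numerical encoding of strings in Section 7.2 is standard and is also used in [21].

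### 8.2 Test Sets

A test set of a language is a subset such that two morphisms agreeing on it agree on the whole language. Plandowski used test sets of polynomial size to decide equivalence of morphisms on context-free languages in polynomial time [19]. Mayer, Hamza and Kunčak proved that cubic size is sufficient, and that it is necessary for their tree domains [16].

Their lower bound, which they credit as a variant of one by Plandowski, is the source of the word $\sigma_d(b_i)$. Karhumäki and Plandowski used gadgets with a fixed number of independent choices to build independent systems of word equations [13]. A fixed number of choices gives only polynomial bounds. The additional step in Lemma 2 is that erasing the newest colour leaves an injective image of the previous templates, which allows the number of choices to grow.

### 8.3 Intersections of Automata

The problems from which we reduce are classical. They are the intersection problem for DFAs [14], its version with a bounded number of automata [15], and its unary version [23]. The simulation in Appendix A and the encodings of satisfiability in Theorem 6 and Corollary 9 are standard. What we add is the reduction from intersection to the comparison of output strings.

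## 9 Conclusion

Equivalence of deterministic copyless streaming string transducers is not in NL, and it is not in P unless the Exponential Time Hypothesis fails. With a copy bound written in binary, it is PSPACE-complete. Both lower bounds come from iterating a small test-set gadget, so that one comparison of strings expresses a conjunction of many conditions.

Two gaps remain. The copyless problem lies between NSPACE(log² n) and PSPACE, and the problem with unrestricted copying lies between PSPACE and Ackermannian time. For the first gap, a concrete question is whether templates with the property of Lemma 2 must have length exponential in $d$.

## Appendix A. Proof of Lemma 4

Let $\ell=\lceil\log_2(n+2)\rceil$. Fix a nondeterministic machine $\mathcal M$ for $L$ with a read-only input tape and one work tape, which uses at most $c\ell^2$ work cells for some integer constant $c$. Divide these cells into $d=c\ell$ blocks of $\ell$ cells.

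Let $\Theta$ be the set of transitions of $\mathcal M$. A transition specifies the current control state, the scanned input and work symbols, the next control state, the written symbol, and the two head moves. We first build automata over $\Theta$.

A state of $A_i$ is either a rejecting sink or a tuple consisting of a control state, the two head positions, and the contents of block $i$. The initial state is taken from the initial configuration of $\mathcal M$. On a letter $\theta\in\Theta$, the automaton checks that:

- the stored control state is the one required by $\theta$;
- the input tape for $x$ carries the required symbol at the stored input position;
- both heads remain within their ranges after the move;
- if the work head is in block $i$, the stored symbol under it is the one required by $\theta$.

If a check fails, $A_i$ enters the sink and stays there. Otherwise it updates its tuple as $\theta$ prescribes. A tuple is accepting if its control state is accepting.

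We claim that no automaton is in its sink after $\theta_1\cdots\theta_r$ exactly when this word is a run of $\mathcal M$ on $x$, and that in this case every tuple agrees with the configuration reached. This follows by induction on $r$. All automata check the control state, the input symbol and the ranges. The work head lies in exactly one block, and the automaton of that block checks the work symbol. Together, these checks say that the next transition is applicable. Thus the automata accept a common word if and only if $x\in L$.

If $\mathcal M$ has $\gamma$ work symbols, each automaton has $O((n+2)\,\ell^2\gamma^\ell)=n^{O(1)}$ states. A state is described by $O(\log n)$ bits, so the transition tables can be written in logarithmic space.

Finally, encode the letters of $\Theta$ by binary words of one fixed length. Each automaton buffers the bits of the current code word, enters the sink on an unused code word, and accepts only with an empty buffer. This multiplies the number of states by a constant. ∎

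## Appendix B. Short Templates and Scattered Subwords

**Proposition 12.** *Let $U,V\in\Delta_d^*$ satisfy $\pi_S(U)=\pi_S(V)$ for every nonempty $S\subseteq\{1,\dots,d\}$. Then every word of length less than $d$ occurs equally often as a scattered subword of $\pi_\emptyset(U)$ and of $\pi_\emptyset(V)$.*

*Proof.* Fix $z\in\{a,b\}^*$ with $|z|<d$. Let $f(S)$ be the number of occurrences of $z$ as a scattered subword of $\pi_S(U)$, minus the corresponding number for $\pi_S(V)$.

Consider one occurrence of $z$ among the underlying letters of $U$ or of $V$. Let $C$ be the set of nonzero colours that it uses. The occurrence survives under $\pi_S$ exactly when $C\subseteq S$. Since $|C|<d$, we have $\sum_{S\supseteq C}(-1)^{|S|}=0$. Summing over all occurrences gives
$$\sum_{S\subseteq\{1,\dots,d\}}(-1)^{|S|}f(S)=0 .$$
By assumption, $f(S)=0$ for every nonempty $S$. Hence $f(\emptyset)=0$. ∎
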